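\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\done}{\quad$\blacksquare$\vspace{2mm}}
\newcommand{\rem}[1]{\noindent{\it Remark\/} #1. }

\begin{document}

\begin{center}
\LARGE\bf Which White Noises Are L\'evy Noises?\\[2mm]
\Large The Gamma Measure and the Gelfand--Vilenkin Problem
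\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setcounter{section}{-1}

\begin{center}\bf Abstract\end{center}
\noindent\begin{small}%
A white noise is a translation invariant probability measure on $S'(\R^d)$ with independent values at every point. The question whether such a measure must obey a L\'evy--Khintchine formula goes back to Gelfand and Vilenkin. We show that the answer is negative in every dimension, and we locate the threshold at which the formula breaks down. The covariance of a white noise with finite second moments is a differential operator of some order $2m$. For $2m>d$, we construct an explicit Euclidean invariant white noise with exponential moments which is not infinitely divisible. It is obtained from the sum of a Gaussian noise and the Gamma noise by adding a Poisson noise of negative intensity. For $2m<d$, we prove that every white noise is infinitely divisible and list all of them. This rests on an extension of Khintchine's limit theorem to sums with a dependency graph. For $2m=d$, we prove infinite divisibility for the characteristic functionals of Gelfand--Vilenkin type whose integrand is a quadratic form plus a Lipschitz function, a class which contains the counterexamples when $2m>d$.
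\end{small}

\tableofcontents

\section{Introduction}

Generalized random fields with independent values at every point were introduced by Gelfand \cite{Ge} as a continuous counterpart of sequences of independent random variables. The translation invariant ones, called white noises below, are the basic objects of non-Gaussian infinite-dimensional analysis. For the Gamma noise, a Fock type structure was found in \cite{KSSU}, and Kondratiev and Lytvynov \cite{KL} built the corresponding operator calculus, which was then carried over to other L\'evy noises \cite{Ly}. All this work starts from infinite divisibility, as does the construction of representations of current groups in \cite{Ar,VGG}. Indeed, ``process with independent values'' and ``L\'evy white noise'' are often used as synonyms, see e.g.\ \cite{BLR}. The present paper asks whether infinite divisibility really follows from independence.

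For a field which can be evaluated on indicator functions it does, by cutting a set into small independent pieces, see e.g.\ \cite{Fel}. A smooth function, however, cannot be cut into smooth pieces with small disjoint supports. Gelfand and Vilenkin (\cite{GV}, Ch.~III, Sect.~4) considered the functionals
\begin{equation}\label{gv}
L(\ph)=\exp\bigg[\int_{\R^d}F\big(J\ph(x)\big)\,dx\bigg],\qquad J\ph=(\partial^\alpha\ph)_{|\alpha|\le m}.
\end{equation}
They proved that $L$ is positive definite if $e^{tF}$ is positive definite for all $t>0$, and that for $m=0$ this condition is necessary. They left open the converse for $m\ge1$, as well as the general form of a field with independent values. Since a total derivative can be added to $F$, the substance of the question is whether positive definiteness of $L$ implies that of $L^t$ for all $t>0$. Representations of local functionals were studied by Rao \cite{Rao}, and infinitely divisible laws on spaces of distributions by Fernique \cite{Fer}. To our knowledge, no translation invariant counterexample has been given.

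The paper answers the question as follows. In Sect.~1, we attach to a white noise with finite second moments its order $m$, so that the covariance is a differential operator of order $2m$. We also write down the infinitely divisible white noises of a given order.

In Sect.~2, we prove that, if $2m>d$ and $\eps>0$ is small, then
\begin{equation}\label{example}
L(\ph)=\exp\int_{\R^d}\bigg[-\frac12\sum_{j=0}^m|\nabla^j\ph|^2-\log(1-i\ph)-\eps\big(e^{i\ph}-1\big)\bigg]\,dx
\end{equation}
is the characteristic functional of a white noise (Theorem~\ref{t1}). The second term is that of the Gamma noise, and the third one is that of a Poisson noise with the \emph{wrong sign}. This white noise is not infinitely divisible, and it is not a local function of Gaussian and Poisson noises. On the real line, one derivative is enough.

In Sect.~3, we extend Khintchine's theorem on triangular arrays to sums with a dependency graph of bounded degree (Theorem~\ref{t2}). No bound on the sum of the variances is required. In Sect.~4, we deduce that \emph{every} white noise with $2m<d$ is infinitely divisible, without assuming the form \eqref{gv}. These noises are exactly the independent sums of a Gaussian field with local covariance and a compensated Poisson field of multipoles (Theorem~\ref{t3}). Thus, in odd dimensions, independence forces the L\'evy--Khintchine formula if and only if $2m<d$.

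Finally, in Sect.~5, we reach the borderline $2m=d$ for the functionals \eqref{gv} in which $F$ is a quadratic form plus a Lipschitz function (Theorem~\ref{t4}). This class contains \eqref{example}, and in it the answer to the question of Gelfand and Vilenkin is positive if and only if $2m\le d$. For white noises not assumed to be of this form, the case $2m=d$ remains open.

\section{White noises and their order}

Let $S$ be the real Schwartz space on $\R^d$, $S'$ its dual, and $\D\subset S$ the subspace of functions with compact support. By Minlos' theorem, the formula $L(\ph)=\int e^{i\la\om,\ph\ra}\,d\mu(\om)$ identifies the probability measures $\mu$ on $S'$ with the continuous positive definite functionals on $S$ which equal $1$ at zero.

We call $\mu$ a \emph{white noise} if it is translation invariant and $\la\om,\ph\ra$, $\la\om,\psi\ra$ are independent whenever $\ph,\psi\in\D$ have disjoint supports. Taking linear combinations, one gets the same for two finite families of test functions. The definition in \cite{GV} asks for independence whenever $\ph\psi=0$. Every characteristic functional of the form \eqref{gv} with $F(0)=0$ has this stronger property, since $J\ph=0$ almost everywhere on the set $\{\ph=0\}$.

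Suppose that a white noise has finite second moments. The seminorm $\ph\mapsto\|\la\cdot,\ph\ra\|_{L^2(\mu)}$ is lower semicontinuous on $S$, hence continuous. So the mean is $b\int\ph\,dx$ with $b\in\R$, and the covariance is a distribution in $x-y$ supported at zero. Therefore,
\begin{equation}\label{cov}
\Var\la\om,\ph\ra=\int_{\R^d}P(k)|\hat\ph(k)|^2\,dk,
\end{equation}
where $\hat\ph$ is the unitary Fourier transform and $P$ is an even nonnegative polynomial. If $\deg P=2m$, we say that $\mu$ has \emph{order} $m$ (and we put $m=0$ if $P=0$). Below, $n$ denotes the number of multi-indices with $|\alpha|\le m$, so that $J\ph(x)\in\R^n$.

A measure $\mu$ is \emph{infinitely divisible} if $L=e^{\Psi}$, where $\Psi$ is continuous, $\Psi(0)=0$, and $e^{t\Psi}$ is positive definite for all $t>0$. Since $\D$ is dense in $S$, this holds if and only if all the vectors $(\la\om,\ph_1\ra,\dots,\la\om,\ph_q\ra)$ with $\ph_i\in\D$ have infinitely divisible laws. Once this property is known, the form of a white noise follows by standard arguments.

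\begin{prop}\label{p1}
The infinitely divisible white noises of order at most $m$ are exactly the measures with
\begin{multline}\label{LK}
\log L(\ph)=ib\int_{\R^d}\ph\,dx-\frac12\int_{\R^d}P_0|\hat\ph|^2\,dk\\
+\int_{\R^d}\int_{\R^n}\big(e^{ia\cdot J\ph(x)}-1-ia\cdot J\ph(x)\big)\,\nu(da)\,dx,
\end{multline}
where $b\in\R$, $P_0$ is an even nonnegative polynomial of degree at most $2m$, and $\nu$ is a measure on $\R^n\setminus\{0\}$ with $\int|a|^2\,\nu(da)<\infty$.
\end{prop}

\pf Clearly, \eqref{LK} defines such a white noise. Conversely, the L\'evy--Khintchine theorem in the dual of a nuclear space \cite{Fer,FM} and the finiteness of second moments give
$$\log L(\ph)=ib\int\ph\,dx-\frac12Q(\ph)+\int_{S'}\big(e^{i\la u,\ph\ra}-1-i\la u,\ph\ra\big)\,\Pi(du).$$
Here $Q$ is a continuous nonnegative quadratic form, $\Pi$ is a $\sigma$-finite measure on $S'\setminus\{0\}$, and $Q(\ph)+\int\la u,\ph\ra^2\,d\Pi=\Var\la\om,\ph\ra$. Both $Q$ and $\Pi$ are unique, hence translation invariant.

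An infinitely divisible pair with independent components has a diagonal Gaussian covariance and a L\'evy measure carried by the axes. So, for $\ph,\psi$ with disjoint supports, $Q(\ph,\psi)=0$ and $\la u,\ph\ra\la u,\psi\ra=0$ for $\Pi$-a.e.\ $u$. The first equality gives the term with $P_0$, where $0\le P_0\le P$. Apply the second one to countable dense sets of test functions supported in disjoint rational balls. It follows that $\Pi$-a.e.\ $u$ has one-point support, i.e., $\la u,\ph\ra=(a(\partial)\ph)(x)$ for a unique point $x$ and a unique real polynomial $a\ne0$.

Regard $\Pi$ as a measure on the pairs $(x,a)$, and put $\nu(A)=\Pi([0,1)^d\times A)$. Splitting $\R^d$ into unit cubes and averaging over the translates of $\ph$ by vectors from $[0,1)^d$, we get
$$\int\la u,\ph\ra^2\,d\Pi=\int\|a(\partial)\ph\|^2_{L^2}\,\nu(da).$$
Hence $\int|a(ik)|^2\,\nu(da)\le P(k)$ for a.e.\ $k$. Integration over $|k|\le1$ shows that $\nu$ has a finite second moment on the set of polynomials of any given degree $r$. The integral of $|a(ik)|^2$ over this set is then a polynomial in $k$, of degree exactly $2r$ unless the set is $\nu$-null. Thus $\nu$ is carried by the polynomials of degree at most $m$, which we identify with $\R^n$. Finally, if $\nu(A)<\infty$, the measure $\Pi(\cdot\times A)$ is translation invariant and locally finite, so $\Pi=dx\otimes\nu$.\done

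\section{The Gamma noise with a Poisson noise\\ of negative intensity}

In this section $2m>d$. Let $\Lambda=[0,1]^d$, and let $E$ be any finite-dimensional space of smooth real functions on $\Lambda$, with the Euclidean norm
$$|\ph|^2=\int_\Lambda\sum_{j=0}^m|\nabla^j\ph(x)|^2\,dx.$$
For $x\in\Lambda$, define $k_x\in E$ by $(k_x,\ph)=\ph(x)$. Since $m-d/2\ge1/2$, the Sobolev space $H^m(\Lambda)$ is embedded into the H\"older space $C^{1/2}(\Lambda)$. So there is $c_1=c_1(d,m)$, \emph{independent of} $E$, such that
\begin{equation}\label{sob}
|k_x|^2\le c_1,\qquad |k_x-k_y|^2\le c_1|x-y|.
\end{equation}

Recall (e.g.\ \cite{KL}, Remark~4) that the Gamma noise on $\Lambda$ is the finite random measure $\sum_{(x,s)\in\gamma}s\delta_x$, where $\gamma$ is a Poisson process on $\Lambda\times(0,\infty)$ with intensity $dx\,s^{-1}e^{-s}ds$. Let $g$ be the standard Gaussian density on $E$, and put
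$$Y=\sum_{(x,s)\in\gamma}s\,k_x,\qquad p(v)=\E\,g(v-Y),\quad v\in E.$$
Then $0<p\le g(0)$ and
\begin{equation}\label{phat}
\int_Ee^{i(v,\ph)}p(v)\,dv=\exp\bigg[-\frac12|\ph|^2-\int_\Lambda\log(1-i\ph)\,dx\bigg].
\end{equation}
The key fact is that adding one atom at a random place increases $p$ by at most a bounded factor.

\begin{lem}\label{l1}
There is $C_0=C_0(d,m)$ such that, for every $E$,
$$\int_\Lambda p(v-sk_x)\,dx\le C_0\,p(v),\qquad v\in E,\ 0\le s\le1.$$
\end{lem}

\pf For $w,w'\in E$ and $\lambda\in[0,1]$,
$$g\big(v-\lambda w-(1-\lambda)w'\big)=e^{\lambda(1-\lambda)|w-w'|^2/2}\,g(v-w)^\lambda g(v-w')^{1-\lambda}.$$
Estimate the geometric mean by the arithmetic one, replace $v$ by $v-Y$, and take the expectation:
\begin{equation}\label{conv}
p\big(v-\lambda w-(1-\lambda)w'\big)\le e^{\lambda(1-\lambda)|w-w'|^2/2}\big[\lambda p(v-w)+(1-\lambda)p(v-w')\big].
\end{equation}

Fix $v$. Put $r(x,s)=p(v-sk_x)/p(v)$, and let $\E_v$ be the expectation with respect to the probability measure $p(v)^{-1}g(v-Y)\,d\PP$. For $a\ge1$ and a cube $B\subset\Lambda$, let $N$ be the number of points of $\gamma$ in $B\times[a,2a)$. The Mecke formula (\cite{LP}, Ch.~4) gives
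\begin{gather*}
I(a,B):=\E_vN=\int_B\int_a^{2a}r(x,s)\,\frac{e^{-s}}s\,ds\,dx,\\
\E_v\,N(N-1)=\int_{B^2}\int_{[a,2a)^2}\frac{p(v-sk_x-tk_y)}{p(v)}\,\frac{e^{-s-t}}{st}\,ds\,dt\,dx\,dy.
\end{gather*}
We now merge two atoms into one. Suppose that $\operatorname{diam}B\le(2c_1a^2)^{-1}$, and apply \eqref{conv} with $w=(s+t)k_x$, $w'=(s+t)k_y$, $\lambda=s/(s+t)$. By \eqref{sob}, the exponent is $st|k_x-k_y|^2/2\le1$. So the last integrand is at most
$$e\,\bigg[\frac{r(x,s+t)}{t}+\frac{r(y,s+t)}{s}\bigg]\frac{e^{-(s+t)}}{s+t}.$$
Since $s+t\in[2a,4a)$ and $\int_a^{2a}dt/t=\log2$, we obtain
$$\E_v\,N(N-1)\le 2e\log2\,|B|\,I(2a,B)\le4|B|\,I(2a,B).$$
As $(\E_vN)^2\le\E_vN^2$, this yields
\begin{equation}\label{rec}
I(a,B)\le1+2\sqrt{|B|\,I(2a,B)}.
\end{equation}

Put $I_j=I(2^j,\Lambda)$. For $a=2^j$, the cube $\Lambda$ splits into $c_24^{jd}$ equal cubes of admissible diameter, where $c_2=c_2(d,m)$. Summing \eqref{rec} over these cubes and using the Cauchy inequality, we get
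$$I_j\le c_24^{jd}+2\sqrt{I_{j+1}},\qquad j\ge0.$$
The number $\sigma=\sup_j4^{-jd}I_j$ is finite, because $I_j\le g(0)/p(v)$. The last inequality gives $\sigma\le c_2+2^{d+1}\sqrt\sigma$, whence
\begin{equation}\label{I0}
\int_\Lambda\int_1^2r(x,u)\,\frac{e^{-u}}u\,du\,dx=I_0\le\sigma\le2c_2+4^{d+1}.
\end{equation}
This bound depends neither on $v$ nor on $E$.

Finally, let $0\le s\le1\le u\le2$. Then \eqref{conv} with $w=uk_x$, $w'=0$, $\lambda=s/u$ gives $r(x,s)\le e^{c_1/2}(r(x,u)+1)$. It remains to integrate this inequality against the measure in \eqref{I0}.\done

\begin{thm}\label{t1}
Let $2m>d$. There is $\eps_0>0$ such that, for every signed measure $\rho$ on $(0,1]$ of total variation $\|\rho\|\le\eps_0$,
$$L_\rho(\ph)=\exp\int_{\R^d}\bigg[-\frac12\sum_{j=0}^m|\nabla^j\ph|^2-\log(1-i\ph)+\int_{(0,1]}\big(e^{is\ph}-1\big)\,\rho(ds)\bigg]dx$$
is the characteristic functional of a white noise $\mu_\rho$ of order $m$. The measure $\mu_\rho$ is invariant under all Euclidean motions, and its Laplace transform is finite for $\sup|\ph|<1$. It is infinitely divisible if and only if the measure $s^{-1}e^{-s}ds+\rho$ is nonnegative.

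In particular, for $0<\eps\le\eps_0$, formula \eqref{example} defines a white noise which is not infinitely divisible.
\end{thm}

\pf Put $\eps_0=C_0^{-1}\log2$. Let $L_\Lambda$ be defined as $L_\rho$, with integration over $\Lambda$ in place of $\R^d$. We claim that $L_\Lambda$ is positive definite on each $E$. Consider the operator
$$(Af)(v)=\int_\Lambda\int_{(0,1]}f(v-sk_x)\,\rho(ds)\,dx,$$
which is bounded on $L^1(E)$. By Lemma~\ref{l1} and induction, $|A^lp|\le(C_0\|\rho\|)^lp$. Therefore,
$$e^Ap=\sum_{l=0}^\infty\frac{A^lp}{l!}\ge\big(2-e^{C_0\|\rho\|}\big)p\ge0.$$
By \eqref{phat}, the Fourier transform of the nonnegative function $e^{-\rho((0,1])}e^Ap$ is $L_\Lambda$, which proves the claim.

For $\ph\in\D$, we have $L_\rho(\ph)=\prod_{j\in\Z^d}L_\Lambda(\ph(\cdot+j))$, and only finitely many factors differ from $1$. So $L_\rho$ is positive definite on $\D$. Being continuous on $S$, it is the characteristic functional of a measure $\mu_\rho$. It has the form \eqref{gv}, so $\mu_\rho$ is a white noise. The Euclidean invariance and the order are read off from the formula. The function $t\mapsto L_\rho(t\ph)$ is analytic in the disc $|t|\sup|\ph|<1$, which gives the statement on the Laplace transform.

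Put $\pi=s^{-1}e^{-s}ds+\rho$. If $\pi\ge0$, then $\mu_\rho$ is infinitely divisible. Conversely, suppose that $\mu_\rho$ is infinitely divisible, and take $\ph\in\D$ with $0\le\ph\le1$ and $\ph=1$ on $\Lambda$. The function $\log L_\rho(t\ph)$ has the L\'evy--Khintchine form with a signed measure $\pi_\ph$, namely the image of $dx\otimes\pi$ under $(x,s)\mapsto s\ph(x)$, restricted to $(0,\infty)$. The negative part of $\pi_\ph$ is finite. Moving it to the other side and using the uniqueness of the L\'evy--Khintchine representation on $\R$, we get $\pi_\ph\ge0$. As $\supp\ph$ shrinks to $\Lambda$, $\pi_\ph$ tends to $\pi$ in variation on each $[s_0,\infty)$, $s_0>0$. Hence $\pi\ge0$.\done

\rem1 The covariance can be prescribed. Let $P$ be any even polynomial with $P(k)\ge c(1+|k|^2)^m$, where $c>0$ and $2m>d$. Multiply the noise \eqref{example} by a small constant and add an independent Gaussian white noise so as to obtain \eqref{cov}. The signed L\'evy measure keeps a negative atom, so the result is not infinitely divisible.\vspace{2mm}

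\rem2 The noise \eqref{example} is not a local function of classical noises. Suppose that it is realized on the probability space of a Gaussian noise and an independent marked Poisson process on $\R^d$, both with Lebesgue intensity, so that $\la\om,\ph\ra$ depends only on their restrictions to any open set $O\supset\supp\ph$. Then the $l$-th Wiener--It\^o kernel of $\la\om,\ph\ra$ vanishes unless all its $l$ space variables lie in $O$. Using fine partitions of unity and the linearity in $\ph$, we see that the kernels with $l\ge2$ vanish. But vectors from the first chaos are infinitely divisible, a contradiction.

This resembles the existence of finitely dependent sequences which are not block factors \cite{AGKV,HL}. Laws with signed L\'evy measures are also familiar in finite dimensions, see \cite{LPS} and the references there. What is new here is that they can occur together with translation invariance and independence at arbitrarily small distances.

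\section{Khintchine's theorem for dependency graphs}

A graph on a finite set $V$ is a \emph{dependency graph} for a family $(X_j)_{j\in V}$ if two subfamilies are independent whenever their index sets are disjoint and are not joined by an edge. We write $k\sim j$ for adjacent vertices. If all degrees are at most $D$, then every set of $l$ vertices contains at least $l/(D+1)$ pairwise nonadjacent ones, and a given vertex belongs to at most $(D+1)^{2l}$ connected sets of size $l$.

The following lemma is a version of Dobrushin's inductive argument for polymer models \cite{Do}, see also \cite{SS}.

\begin{lem}\label{l2}
Let $(Y_j)_{j\in V}$ be complex random variables with a dependency graph of degree at most $D$, such that $|Y_j|\le2$ and $\E|Y_j|\le\eta$. Put $Z(A)=\E\prod_{j\in A}(1+Y_j)$ and $\kappa=1/(D+1)$. If $\eta\le\eta_0(D)$, then $Z(A)\ne0$ for all $A\subset V$ and, for $j\notin A$,
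$$\bigg|\frac{Z(A\cup\{j\})}{Z(A)}-1-\E Y_j\bigg|\le C(D)\Big(\eta^\kappa\,\E|Y_j|+\sum_{k\sim j}\E|Y_jY_k|\Big).$$
\end{lem}

\pf For $B\subset V$, let $w(B)=\E\prod_{k\in B}Y_k$, and let $\bar B$ be the union of $B$ and its neighbors. Expanding the product and grouping the terms by the connected component of $j$, we get
\begin{equation}\label{exp}
Z(A\cup\{j\})-Z(A)=\sum_Bw(B)\,Z(A\setminus\bar B),
\end{equation}
where $B$ runs through the connected sets with $j\in B\subset A\cup\{j\}$. Choosing pairwise nonadjacent vertices in $B$ gives $|w(B)|\le2^{|B|}\eta^{\kappa|B|}$.

Let $C_1=2^{D+2}(D+1)^2$, and suppose that $C_1\eta^\kappa\le1/4$. We show by induction on $|A|$ that $Z(A)\ne0$ and
\begin{equation}\label{ind}
|Z(A\cup\{j\})/Z(A)-1|\le2C_1\eta^\kappa\le1/2.
\end{equation}
The induction hypothesis gives $Z(A)\ne0$ and, on removing the vertices one at a time, $|Z(A\setminus\bar B)/Z(A)|\le2^{(D+1)|B|}$. So, by \eqref{exp}, the left hand side of \eqref{ind} is at most $\sum_{l\ge1}(C_1\eta^\kappa)^l\le2C_1\eta^\kappa$.

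Now divide \eqref{exp} by $Z(A)$. By \eqref{ind}, the term $B=\{j\}$ equals $\E Y_j\,(1+O(\eta^\kappa))$. Any other $B$ contains a vertex $k\sim j$. It also contains at least $\kappa|B|-2$ pairwise nonadjacent vertices which are neither equal nor adjacent to $j$ or $k$. Hence
$$|w(B)|\le2^{|B|}\eta^{\max(0,\kappa|B|-2)}\,\E|Y_jY_k|.$$
The series $\sum_lC_1^l\eta^{\max(0,\kappa l-2)}$ is bounded by a constant depending only on $D$, and the lemma follows.\done

We also need a theorem of Janson (\cite{Ja}, Th.~2), in the following special case. \emph{Let $U_1,\dots,U_N$ be real random variables, depending on $N$, with dependency graphs of bounded degree. Let $|U_j|\le A_N$ and $\sigma_N^2=\Var\sum U_j$. If $N^{1/l}A_N/\sigma_N\to0$ for some integer $l$, then $\sigma_N^{-1}\sum(U_j-\E U_j)$ converges in law to the standard normal law.}

\begin{thm}\label{t2}
Fix $q,D\in\mathbb N$ and $c>0$. For each $N$ from a sequence tending to infinity, let $X_1,\dots,X_N$ be random vectors in $\R^q$, depending on $N$, with a dependency graph of degree at most $D$. Suppose that
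$$\PP\big(|X_j|>N^{-c}\big)\le N^{-c},\qquad j=1,\dots,N.$$
If $\sum_jX_j$ converges in law, then the limit is infinitely divisible.
\end{thm}

The difficulty is that the expected number of large terms may grow like a power of $N$, while their sum stays bounded because neighbors cancel. We therefore collect large terms into clusters, at a scale chosen by the pigeonhole principle.\vspace{2mm}

\pf Fix integers $K>2/c$ and $M>(D+1)/c$, and put
\begin{gather*}
R=2M(K+1)+1,\qquad D'=2(D+1)^R,\qquad \kappa=1/(D'+1),\\
\theta=N^{-c},\qquad\beta=\theta^{\kappa/4}.
\end{gather*}
Below, $N$ is large, the constants do not depend on $N$, and $\dist$ is the graph distance.

{\it Step\/} 1: {\it choice of the scale}. Call a vertex $j$ \emph{large} if $|X_j|>\theta$. For $1\le\ell\le K+1$, join two large vertices if their distance is at most $\ell$, and call the resulting components \emph{$\ell$-clusters}. If some cluster has more than $M$ vertices, then all the vertices of one of $O(N)$ deterministic sets of size $M+1$ are large. This has probability
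\begin{equation}\label{big}
O\big(N\theta^{(M+1)/(D+1)}\big)=o(1).
\end{equation}

Write $X(B)=\sum_{j\in B}X_j$. An \emph{$\ell$-jump} is an $\ell$-cluster $B$ with $|B|\le M$ and $|X(B)|>M^\ell\beta$. Let $a_\ell\le N$ be the expected number of $\ell$-jumps. Since
$$\frac{1+a_{K+1}}{1+a_1}\ge\frac1{1+N}>\theta^{K/2},$$
there is $\ell\in\{2,\dots,K+1\}$ with $1+a_\ell\ge\theta^{1/2}(1+a_{\ell-1})$. Fix this $\ell$ and put $a=a_\ell$.

Let $b$ be the expected number of pairs $(B,k)$ in which $B$ is an $\ell$-jump, $k\notin B$ is large, and $\dist(k,B)\le R$. We claim that
\begin{equation}\label{pairs}
b=O(\theta a_{\ell-1})=O\big(\theta^{1/2}(1+a)\big).
\end{equation}
Indeed, $B$ is a disjoint union of at most $M$ $(\ell-1)$-clusters, so one of them, $B'$, is an $(\ell-1)$-jump. The set $B'$ determines $B$, and
$$\ell+1\le\dist(k,B')\le R+M\ell.$$
For a deterministic set $B'$, the event that it is an $(\ell-1)$-jump depends only on the $X_i$ with $\dist(i,B')\le\ell-1$. It is thus independent of $X_k$ if $\dist(k,B')\ge\ell+1$. Summing over $B'$ and the boundedly many admissible $k$ gives \eqref{pairs}.

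{\it Step\/} 2: {\it separation of the jumps}. Define vectors $U_j$ and $W_j$ as follows. If $j$ is not large, put $U_j=X_j$. If $j$ is the least element of an $\ell$-cluster $B$ with $|B|\le M$, put $W_j=X(B)$ if $B$ is an $\ell$-jump, and $U_j=X(B)$ if it is not. All the values not yet defined are zero. By \eqref{big},
\begin{equation}\label{split}
\sum X_j=\sum U_j+\sum W_j\quad\text{with probability }1-o(1).
\end{equation}
Also, $|U_j|\le M^{K+1}\beta$. The pair $(U_j,W_j)$ depends only on the $X_i$ with $\dist(i,j)\le M\ell$. So the $2N$ new vectors have a dependency graph of degree at most $D'$, in which two of them are adjacent if their indices are within distance $R$.

Let $t\in\R^q$, $|t|\le T$, where $T$ is fixed. We apply Lemma~\ref{l2} to the $2N$ variables $e^{it\cdot U_j}-1$ and $e^{it\cdot W_j}-1$, with $\eta=(T+2)\theta$. Start with the set of all the variables of the first kind, and add those of the second kind one at a time.

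Suppose that $W_j\ne0$, and let $B$ be the corresponding jump. Consider a variable with index $k$ adjacent to $e^{it\cdot W_j}-1$. It vanishes if $k\in B$, and its modulus is at most $T\theta$ if $k$ is not large. The remaining case is that of a pair $(B,k)$ counted in $b$; let $b_j$ be the part of $b$ which comes from the jumps with least element $j$. Put $p_j=\PP(W_j\ne0)\le\theta$, so that $b_j=O(p_j)$. By Lemma~\ref{l2}, the $j$-th addition multiplies the expectation by
$$\exp\big[\E(e^{it\cdot W_j}-1)+O(\theta^\kappa p_j+b_j)\big].$$
Let $\nu_N=\sum_j\PP(W_j\in\cdot\,,\ W_j\ne0)$. This positive measure has mass $a$ and is carried by $\{|s|>\beta\}$. Multiplying over $j$ and using \eqref{pairs}, we get, uniformly in $|t|\le T$,
\begin{equation}\label{fact}
\E\,e^{it\cdot\sum(U_j+W_j)}=\E\,e^{it\cdot\sum U_j}\,\exp\bigg[\int(e^{it\cdot s}-1)\,\nu_N(ds)+O\big(\theta^\kappa(1+a)\big)\bigg].
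\end{equation}

{\it Step\/} 3: {\it the error is negligible}. By \eqref{split}, the left hand side of \eqref{fact} converges locally uniformly to the characteristic function of the limit law. So its modulus is at least $1/2$ on a fixed ball $|t|\le t_0$, and on this ball
$$\int(1-\cos t\cdot s)\,\nu_N(ds)\le C+C\theta^\kappa(1+a).$$
The average of $1-\cos t\cdot s$ over the ball is at least $c'\min(1,|s|^2)$ with $c'>0$. Therefore,
$$c'\theta^{\kappa/2}a=c'\beta^2a\le C+C\theta^\kappa(1+a).$$
Hence $a=O(\theta^{-\kappa/2})$, and the error term in \eqref{fact} is $O(\theta^{\kappa/2})=o(1)$ for every $T$.

{\it Step\/} 4: {\it conclusion}. The limit law is thus the limit of the convolutions of the law of $\sum U_j$ with a compound Poisson law. If a sequence of convolutions is tight, then so are the two sequences of factors, after suitable opposite shifts (\cite{Pa}, Ch.~III, Th.~2.2). Pass to a subsequence along which both shifted factors converge. The second limit is infinitely divisible.

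The first limit is Gaussian. To see this, fix $t$, and let $\sigma_N^2=\Var\sum t\cdot U_j$. If $\liminf\sigma_N=0$, the corresponding projection of the limit is degenerate. Otherwise Janson's theorem applies, since $|U_j|=O(N^{-c\kappa/4})$, and the projection is Gaussian by the convergence of types.\done

\section{Description of all white noises\\ of order less than $d/2$}

\begin{thm}\label{t3}
Let $2m<d$. Every white noise on $\R^d$ of order at most $m$ is infinitely divisible. Consequently, these white noises are exactly the measures given by \eqref{LK}.
\end{thm}

\pf Subtracting the mean, we may suppose that the noise is centered. Fix $\ph_1,\dots,\ph_q\in\D$. Choose $\chi\in\D$ supported in $(-1,1)^d$ with $\sum_{j\in\Z^d}\chi(x-j)=1$. For $0<r<1$, put
$$\chi_j(x)=\chi(x/r-j),\qquad X_j=\big(\la\om,\ph_1\chi_j\ra,\dots,\la\om,\ph_q\chi_j\ra\big).$$
Adding zero terms if necessary, we have $N=\lceil Cr^{-d}\rceil$ vectors $X_j$, and their sum is $(\la\om,\ph_1\ra,\dots,\la\om,\ph_q\ra)$ for every $r$.

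The supports of $\chi_j$ and $\chi_k$ are disjoint if $|j-k|_\infty\ge2$. So the $X_j$ have a dependency graph of degree at most $3^d-1$. By \eqref{cov},
$$\E|X_j|^2\le C\sum_i\|\ph_i\chi_j\|^2_{H^m}\le C'r^{d-2m}\le C'r.$$
With $c=1/(4d)$, the number $N^{-c}$ is of order $r^{1/4}$, and Chebyshev's inequality gives $\PP(|X_j|>N^{-c})=O(r^{1/2})$. Hence Theorem~\ref{t2} applies as $r\to0$, and the law of the sum is infinitely divisible. It remains to use Proposition~\ref{p1}.\done

\rem3 The proof of infinite divisibility uses translation invariance and second moments only to estimate $X_j$. So any field with independent values is infinitely divisible if, for each $\ph\in\D$, there is $c>0$ such that $\PP(|\la\om,\ph\chi_j\ra|>r^c)\le r^c$ for all $j$ and all small $r$.

\section{Gelfand--Vilenkin functionals\\ up to the borderline order}

For $2m=d$, the above estimate no longer makes the $X_j$ small, and another argument is needed. In this section $2m\le d$. Fix a real quadratic form $F_0$ on $\R^n$, put $Q(\ph)=\int F_0(J\ph)\,dx$, and denote by $Q(\ph,\psi)$ the corresponding symmetric bilinear form. Let $\mathcal L$ be the Banach space of Lipschitz functions $f\colon\R^n\to\C$ with $f(0)=0$, normed by the Lipschitz constant. For $f\in\mathcal L$, put
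\begin{equation}\label{Lf}
L^f(\ph)=e^{\Psi(\ph)},\qquad\Psi(\ph)=-\frac12Q(\ph)+\int_{\R^d}f(J\ph(x))\,dx.
\end{equation}
If $L^f$ is positive definite, it does not change when $f$ is replaced by $\frac12(f(y)+\overline{f(-y)})$. So we let $\mathcal K$ be the closed set of those $f\in\mathcal L$ for which $f(-y)=\overline{f(y)}$ and $L^f$ is positive definite.

The operators $(U_zf)(y)=f(y+z)-f(z)$, $z\in\R^n$, form a group of isometries of $\mathcal L$. For $\zeta\in\C$, $|\zeta|=1$, put
$$T_z=\tfrac12\zeta(U_z-1)+\tfrac12\bar\zeta(U_{-z}-1),\qquad\|T_z\|\le2.$$
We will see that $\mathcal K$ is invariant under the flows of these operators. The idea is to change the measure by a density which is a product over many small cubes.

\begin{lem}\label{l3}
For all $z$, $\zeta$, and $t>0$, we have $e^{tT_z}\mathcal K\subset\mathcal K$.
\end{lem}

\pf Fix $\lambda\in(0,1)$. We first find $\tau_0>0$, independent of $f$, with the following property: for $f\in\mathcal K$ and $0<\tau\le\tau_0$, there is $h\in\mathcal L$ such that
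\begin{equation}\label{step}
f+\tau h\in\mathcal K,\qquad\|h\|\le2\|f\|,\qquad\|h-T_zf\|\le4\lambda\|f\|.
\end{equation}

Choose $\chi\in\D$ supported in $(0,1)^d$ and equal to $1$ on an open set $O$ with $|O|\ge1-\lambda$. Let $p$ be a real polynomial with $Jp(0)=z$. For small $r>0$, put
$$\psi(x)=\chi(x/r)p(x),\qquad\psi_j(x)=\psi(x-rj),\quad j\in\Z^d.$$
Since $2m\le d$, we have $|Q(\psi)|\le C$, where $C$ depends neither on $r$ nor on $f$. Moreover, $\int f(J\psi)\,dx=O(r^{d-m})\to0$. So $|L^f(\psi)|\ge\frac12e^{-C/2}$ for small $r$. Put $\tau_0=(1+2e^{C/2})^{-1}$. For $\tau\le\tau_0$, the functions
$$w_j(\om)=1+\tau\Re\bigg[\zeta\bigg(\frac{e^{i\la\om,\psi_j\ra}}{L^f(\psi_j)}-1\bigg)\bigg]$$
are then nonnegative.

Let $\mu$ be the measure with characteristic functional $L^f$, and put
$$\Delta_j^\pm(\ph)=\Psi(\ph\pm\psi_j)-\Psi(\ph)-\Psi(\pm\psi_j).$$
The $\psi_j$ have disjoint supports. Hence \eqref{Lf} shows that, for every finite set of indices $j$,
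\begin{equation}\label{tilt}
\int e^{i\la\om,\ph\ra}\prod_jw_j\,d\mu=L^f(\ph)\prod_j\Big[1+\frac\tau2\zeta\big(e^{\Delta_j^+}-1\big)+\frac\tau2\bar\zeta\big(e^{\Delta_j^-}-1\big)\Big].
\end{equation}
We have $\Delta_j^\pm=0$ if $\supp\psi_j$ does not meet $\supp\ph$. So the right hand side of \eqref{tilt}, with the product taken over all $j\in\Z^d$, is positive definite on $\D$. Further,
$$\Delta_j^\pm=\mp Q(\ph,\psi_j)+\int_{rj+[0,r]^d}\big((U_{\pm J\psi_j(x)}-1)f\big)(J\ph(x))\,dx.$$
For fixed $\ph\in\D$, both terms are $O(r^d)$ uniformly in $j$. For the first one, move all the derivatives onto $\ph$; for the second one, use the Lipschitz property. As only $O(r^{-d})$ indices contribute, the right hand side of \eqref{tilt} equals
\begin{equation}\label{lim}
L^f(\ph)\exp\bigg[-i\tau\Im\zeta\sum_jQ(\ph,\psi_j)+\tau\int_{\R^d}h_r(J\ph(x))\,dx+o(1)\bigg],
\end{equation}
where
$$h_r(y)=\int_{[0,1]^d}\big(T_{(J\psi)(rx)}f\big)(y)\,dx.$$
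Here we have replaced $J\ph$ by a constant on each small cube, with a total error $O(r)$.

The first term in the exponent of \eqref{lim} gives a character of $\D$, and division by it preserves positive definiteness. Also, $\|h_r\|\le2\|f\|$ and $h_r(-y)=\overline{h_r(y)}$. Along a sequence $r\to0$, the $h_r$ converge locally uniformly to some $h$, and then $f+\tau h\in\mathcal K$. For $x\in O$, we have $(J\psi)(rx)\to z$. So $\|h-|O|\,T_zf\|\le2\lambda\|f\|$, and \eqref{step} follows.

Now apply \eqref{step} $l$ times with $\tau=t/l\le\tau_0$. We obtain $f_l\in\mathcal K$ with
$$\|f_l-(1+\tau T_z)^lf\|\le4\lambda te^{2t}\|f\|.$$
Let $l\to\infty$, and then $\lambda\to0$. Since $\mathcal K$ is closed, $e^{tT_z}f\in\mathcal K$.\done

\begin{thm}\label{t4}
Let $2m\le d$ and $f\in\mathcal K$. Then $Q\ge0$, and $e^{tf}$ is positive definite on $\R^n$ for every $t>0$. In particular, the white noise with characteristic functional \eqref{Lf} is infinitely divisible.
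\end{thm}

\pf The inequality $|L^f(t\ph)|\le1$, with $t\to\infty$, gives $Q\ge0$.

Let $\mathcal W$ be the Banach algebra of the functions $w(a)=\sum_zw_ze^{ia\cdot z}$ on $\R^n$ with $\sum|w_z|<\infty$. The formula $U(w)=\sum w_zU_z$ defines a continuous representation of $\mathcal W$ in $\mathcal L$, and $T_z=U(u-u(0))$ for $u(a)=\Re(\zeta e^{ia\cdot z})$. By Lemma~\ref{l3} and continuity, $U(e^{u-u(0)})f\in\mathcal K$ for every real $u\in\mathcal W$. By the Wiener--L\'evy theorem, every trigonometric polynomial $w$ with $\inf w>0$ equals $e^u$ for such a $u$. Hence $w(0)^{-1}U(w)f\in\mathcal K$.

The corresponding functional has modulus at most $1$. Written out, this says that $\sum_zw_z\,G_\ph(z)\ge0$ for each $\ph\in\D$, where
$$G_\ph(z)=\frac12Q(\ph)+\int_{\R^d}\Big[f(z)-\frac12f(z+J\ph(x))-\frac12f(z-J\ph(x))\Big]dx.$$
Taking $w=|\sum_lc_le^{ia\cdot z_l}|^2+\eta$ and letting $\eta\downarrow0$, we see that the continuous function $G_\ph$ is positive definite.

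Write $f$ as the Fourier transform of a tempered distribution $\nu$ on $\R^n$. Then $G_\ph$ is the Fourier transform of $\frac12Q(\ph)\delta_0+H_\ph\nu$, where
$$H_\ph(a)=\int_{\R^d}\big(1-\cos(a\cdot J\ph(x))\big)\,dx.$$
Fix $\ph\ne0$. For $a\ne0$, the function $a\cdot J\ph$ is not identically zero, since a nonzero differential operator with constant coefficients is injective on $\D$. So the smooth function $H_\ph$ is strictly positive outside zero. By Bochner's theorem, $\nu$ is a positive measure on $\R^n\setminus\{0\}$, and
$$\int_{\R^n\setminus\{0\}}H_{t\ph}\,d\nu\le G_{t\ph}(0)\le C,\qquad0\le t\le1.$$
By compactness of the unit sphere,
$$\int_0^1H_{t\ph}(a)\,dt\ge c\int_{\R^d}\min\big(1,|a\cdot J\ph|^2\big)\,dx\ge c'\min(1,|a|^2)$$
with $c,c'>0$. Thus, the restriction of $\nu$ to $\R^n\setminus\{0\}$ is a L\'evy measure. The function
$$f(y)-\int_{\R^n\setminus\{0\}}\big(e^{ia\cdot y}-1-ia\cdot y\,{\bf1}_{|a|\le1}\big)\,\nu(da)$$
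has Fourier transform supported at zero, so it is a polynomial. It is $o(|y|^2)$ at infinity, vanishes at zero, and is Hermitian. Hence it equals $ib\cdot y$ with $b\in\R^n$, and $f$ is a L\'evy--Khintchine exponent.\done

\rem4 The functionals of Theorem~\ref{t1} have the form \eqref{Lf}. So, by Theorems~\ref{t1} and~\ref{t4}, all positive definite functionals of this form with derivatives up to order $m$ are infinitely divisible if and only if $2m\le d$. By Theorems~\ref{t1} and~\ref{t3}, for $2m\ne d$ the same criterion holds in the class of all white noises of order $m$. We have not decided whether an arbitrary white noise of order exactly $d/2$ is infinitely divisible, and we do not give a list of all white noises with $2m>d$.

\end{document}
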